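\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\CAT}{CAT}
\newcommand{\parbf}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title{Telescopic actions by folding tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives short proofs of the theorems of Panov and Petrunin \cite{PP} on the existence of \emph{telescopic actions}.

\begin{definition}
Let a group $\Gamma$ act on a metric space $X$ by isometries, properly discontinuously and with compact quotient.
The action is \emph{telescopic} if every finitely presented group occurs as $\pi_1(X/\Gamma')$ for some subgroup $\Gamma'\le\Gamma$ of finite index.
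\end{definition}

Their first result concerns dimension two.

\begin{theorem}\label{thm:2}
Some $2$-dimensional $\CAT[-1]$ complex made of hyperbolic triangles admits a telescopic action.
\end{theorem}

Write $\langle\Tor\Gamma'\rangle$ for the subgroup generated by the elements of finite order in $\Gamma'$.
For a properly discontinuous isometric action on a simply connected locally compact metric space, Armstrong's theorem \cite{Arm} identifies the fundamental group of the quotient with the acting group modulo the subgroup generated by the elements that have fixed points.
On a complete $\CAT[-1]$ space these are exactly the elements of finite order, so
\begin{equation}\label{eq:arm}
\pi_1(X/\Gamma')\cong\Gamma'/\langle\Tor\Gamma'\rangle.
\end{equation}
Hence Theorem~\ref{thm:2} has an algebraic consequence.

\begin{theorem}
There is a hyperbolic group $\Gamma$ such that the quotients $\Gamma'/\langle\Tor\Gamma'\rangle$ of its finite index subgroups include all finitely presented groups.
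\end{theorem}

The main results concern hyperbolic spaces.
Let $\Gamma_{12}$ and $\Gamma_{120}$ be the reflection groups of the regular right-angled dodecahedron in $\HH^3$ and of the regular right-angled $120$-cell in $\HH^4$.

\begin{theorem}\label{thm:3}
Every finitely presented group is isomorphic to $\pi_1(\HH^3/\Gamma')$ for some subgroup $\Gamma'\le\Gamma_{12}$ of finite index.

In addition, one can arrange that $\HH^3/\Gamma'$ is a pseudomanifold without boundary:
each nontrivial point stabilizer in $\Gamma'$ is a rotation group $\ZZ_2$ or $\ZZ_2\oplus\ZZ_2$, or is generated by a central symmetry.
\end{theorem}

The group $\Gamma'$ constructed below does contain a central symmetry.
The quotient of $\HH^3$ by its orientation preserving subgroup is a manifold, and so, as in \cite{PP}, we get a statement first announced by Aitchison.

\begin{corollary}
Every finitely presented group is the fundamental group of the quotient of a closed oriented $3$-manifold by an involution whose fixed points are isolated.
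\end{corollary}

\begin{theorem}\label{thm:4}
Every finitely presented group is isomorphic to $\pi_1(\HH^4/\Gamma'')$ for some orientation preserving subgroup $\Gamma''\le\Gamma_{120}$ of finite index.
\end{theorem}

From the last theorem Panov and Petrunin deduce Taubes' theorem \cite{T} that every finitely presented group is the fundamental group of a compact complex $3$-fold.
We have nothing to add to this deduction.

The proof of Theorem~\ref{thm:3} in \cite{PP} begins with a telescopic orbihedron, whose orbi-covers are found by modifying systems of curves on surfaces.
The orbihedron is then tiled by pentagons and thickened by dodecahedra, its orbi-covers are extended to the thickening, and the thickening is doubled.
A separate argument shows that the doubling preserves the fundamental group.
This is the only earlier proof known to us;
the survey \cite{PP2} sketches it, and Kapovich \cite{Kap} uses a variation of it.

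We use none of these steps.
Instead we write down an action of $\Gamma_{12}$ on a finite set and take the stabilizer of a point.
The proof needs one labeling of the twelve faces of the dodecahedron, van Kampen's theorem, and the classical fact that every finitely presented group is the fundamental group of a closed $4$-manifold.

\parbf{Remarks.}
Several ingredients have a history.
Encoding a manifold by an edge-colored graph is the starting point of crystallization theory \cite{FGG}.
Gaifullin \cite{Gai} obtains finite index subgroups of right-angled Coxeter groups from involutions on the simplices of a colored triangulation, in order to realize homology classes.
Kolpakov and Martelli \cite{KM} glue hyperbolic $4$-manifolds following a $4$-dimensional cubulation, with cusps corresponding to its $2$-faces.
Aitchison \cite{Ait} showed, by a different method, that every finitely presented group can be obtained by coning off the boundary tori of a $3$-manifold.
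Erasing an edge between equally colored faces of a polyhedron is used, for example, in \cite{Mar}.

Two ideas come from \cite{PP} itself.
The folding of circles in Section~\ref{sec:2D} is a form of the disc covers with two branch values used there; see also \cite{Fei}.
Our passage from $\HH^3$ to $\HH^4$ is an algebraic version of theirs.

\parbf{Outline of the proof.}
In Section~\ref{sec:graphs} the flags of a triangulated $4$-manifold with fundamental group $G$ give a graph with edges of six colors $0,\dots,5$.
Filling all its two-colored cycles with discs gives back $G$.
Section~\ref{sec:2D} deduces Theorem~\ref{thm:2} from this; it is not used later.

In Section~\ref{sec:34} we place a dodecahedron at each vertex of the graph and glue nine of its faces as the edges prescribe.
The result is a $3$-manifold bounded by tori.
The cycles of two non-consecutive colors are contractible in it, and the remaining cycles generate the fundamental groups of the tori.
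The last three faces are glued so that each torus folds onto a sphere, which kills the remaining cycles.

\section{Colored graphs}\label{sec:graphs}

Fix a finitely presented group $G$.
Indices are taken modulo $6$.

Fixed-point-free involutions $s_0,\dots,s_5$ of a finite set $\Omega$ define a graph $\Lambda$ with vertex set $\Omega$, in which $\omega$ is joined to $s_j\omega$ by an edge of color $j$.
For $i\ne j$, the edges of colors $i$ and $j$ form disjoint circles, which we call \emph{$(i,j)$-cycles}, or \emph{two-colored cycles}.

\begin{lemma}\label{lem:flags}
There are a finite set $\Omega$ of sextuples $(\sigma_0,\dots,\sigma_5)$ and involutions $s_0,\dots,s_5$ of $\Omega$ such that
\begin{enumerate}
\item[(a)] $s_j$ changes the entry $\sigma_j$ of every sextuple, and no other entry;
\item[(b)] $s_i$ commutes with $s_j$ whenever $j\ne i\pm1$;
\item[(c)] $\Lambda$ is connected, and attaching a disc along each two-colored cycle gives a space with fundamental group $G$.
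\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be a closed connected smooth $4$-manifold with $\pi_1M\cong G$.
(Take a connected sum of copies of $\Sph^1\times\Sph^3$, one for each generator, and do surgery along disjoint loops representing the relators.)
Choose a PL triangulation of $M$.
A \emph{flag} is a chain of simplices $\sigma_0\subset\dots\subset\sigma_4$ with $\dim\sigma_j=j$.
Let $\Omega$ consist of all flags with an extra entry $\sigma_5\in\{0,1\}$.

If all entries except $\sigma_j$ are given, there are exactly two choices for $\sigma_j$; let $s_j$ exchange them.
This gives (a).
The two choices depend at most on $\sigma_{j-1}$ and $\sigma_{j+1}$, which gives (b).

Let $M^*$ be the cell decomposition of $M$ dual to the barycentric subdivision.
Its vertices, edges and $2$-cells correspond to flags with none, one and two of the entries omitted.
Hence $\Lambda$ is the $1$-skeleton of $M^*\times[0,1]$, and the two-colored cycles are exactly the boundaries of the $2$-cells of this product.
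This gives (c).
\end{proof}

\parbf{Flips.}
The colors along an $(i,j)$-cycle alternate.
Therefore the reflection of the cycle in the midpoint of any of its edges preserves the colors and fixes no vertex.
We call such a reflection a \emph{flip}.
On the vertices of the cycle, a flip commutes with $s_i$ and $s_j$.

\parbf{From involutions to quotients.}
Let $\Gamma$ be a right-angled Coxeter group acting on $X$, where $X$ is either $\HH^3$ or the Davis complex of $\Gamma$.
Let $K$ be the fundamental chamber and $K_a\subset K$ the mirror of a generator $a$.
The defining relations say that the generators are involutions and that two of them commute if their mirrors meet.
The space $X$ is glued from $\Gamma\times K$ by the rule $(\gamma,x)\sim(\gamma a,x)$ for $x\in K_a$; see \cite[Chapters 5--7]{Dav}.

Suppose that each generator $a$ is assigned an involution $\bar a$ of $\Omega$, and that $\bar a$ commutes with $\bar b$ whenever $K_a$ meets $K_b$.
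Then $\Gamma$ acts on $\Omega$ from the right by $\omega\cdot a=\bar a\omega$.
If this action is transitive, the stabilizer $\Gamma'$ of a point has finite index and $\Omega$ is the set of its cosets.
Consequently
\begin{equation}\label{eq:glue}
X/\Gamma'=(\Omega\times K)/{\sim},
\qquad\text{where }(\omega,x)\sim(\bar a\omega,x)\text{ for }x\in K_a.
\end{equation}
Below, all six $s_j$ will be among the assigned involutions, so transitivity will follow from (c).

\section{Telescopic orbihedron}\label{sec:2D}

Here we prove Theorem~\ref{thm:2}.

Let $\Gamma$ be the right-angled Coxeter group with a generator $a_i$ for each color and a generator $b_{ij}$ for each unordered pair of distinct colors, the commuting pairs being $\{a_i,b_{ij}\}$ and $\{a_j,b_{ij}\}$.
Its Davis complex $X$ is a simply connected square complex.
The link of each vertex is the complete graph on six vertices with every edge subdivided in two, so it has no cycles with fewer than six edges.
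Make each square a regular hyperbolic quadrilateral with angles $\pi/3$.
Then the links have no closed geodesics shorter than $2\pi$, and $X$ is $\CAT[-1]$ by the link condition \cite[Chapter II.5]{BH}.
The diagonals of the squares cut $X$ into hyperbolic triangles.

The chamber $K$ is the union of the quarters of squares at one vertex.
It consists of a star with six legs, the half-edges labeled $a_i$, and of one pentagon for each pair $\{i,j\}$, formed by the two quarters adjacent to the half-edge $b_{ij}$.
The sides of this pentagon are, in order, the $i$-th leg, a segment of $K_{a_i}$, the mirror $K_{b_{ij}}$, a segment of $K_{a_j}$, and the $j$-th leg.

Put $\bar a_i=s_i$, and let $\bar b_{ij}$ act on each $(i,j)$-cycle by a flip.
These involutions commute as required, so \eqref{eq:glue} applies.

First glue along the mirrors $K_{a_i}$.
The stars form the graph $\Lambda$, and the pentagons form annuli, one attached along each two-colored cycle.
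The gluing along the mirrors $K_{b_{ij}}$ then folds the free boundary circle of each annulus onto a segment, which turns the annulus into a disc.
By (c), $\pi_1(X/\Gamma')\cong G$.
\qed

\section{Telescopic orbifolds}\label{sec:34}

\subsection*{The 3-orbifold}

We prove Theorem~\ref{thm:3} in three steps.

\parbf{Step 1: Labeling.}
Stand the dodecahedron $D$ on a vertex.
It has three top faces $P_0,P_2,P_4$, three bottom faces $P_1,P_3,P_5$, and a belt of six faces $E_0,\dots,E_5$.
We number them so that the neighbors of $E_k$ are, in cyclic order,
\[P_{k+1},\quad E_{k+1},\quad P_k,\quad E_{k-1},\quad P_{k-1}.\]
The only other adjacent pairs are $P_k,P_{k+2}$.
Label the faces by $s_0,\dots,s_5$ and by three new symbols $t_0,t_2,t_4$ as in the table.
The diagram shows the same labeling, with the bottom vertex at infinity.

\begin{center}
$\begin{array}{c|cccccc}
k&0&1&2&3&4&5\\ \hline
P_k&s_0&s_3&s_2&s_5&s_4&s_1\\
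E_k&s_3&t_2&s_5&t_4&s_1&t_0
\end{array}$
\qquad
\begin{tikzpicture}[scale=.85,baseline=0pt]
\foreach \ang/\p/\q in {0/0/3,120/2/5,240/4/1}{
\draw (0,0)--(\ang+60:.8)--(\ang+30:1.5)--(\ang-30:1.5)--(\ang-60:.8);
\draw (\ang+30:1.5)--(\ang+30:2.4)--(\ang+90:2.4);
\draw (\ang-30:1.5)--(\ang-30:2.4)--(\ang:2.9)--(\ang:3.5);
\draw[dashed] (\ang+30:2.4)--(\ang:2.9);
\node at (\ang:.8) {$s_{\p}$};
\node at (\ang:1.95) {$s_{\q}$};
\node at (\ang+60:2.55) {$s_{\q}$};
\node at (\ang-60:1.55) {$t_{\p}$};
}
\end{tikzpicture}
\end{center}

For each even $i$, erase the edge between $E_i$ and $P_{i+1}$, which both have label $s_{i+3}$; these edges are dashed.
From now on we regard $D$ as a ball with nine faces, one for each label, and three faces at each vertex.
We need two properties of the labeling.
\begin{enumerate}
\item[(A)] For $i\ne j$, the faces $s_i$ and $s_j$ are adjacent if and only if $j\ne i\pm1$.
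\item[(B)] The face $t_i$ is a quadrilateral whose neighbors are, in cyclic order, $s_i$, $s_{i+3}$, $s_{i+1}$, $s_{i+4}$.
\end{enumerate}
Indeed, the pairs $P_k,P_{k+2}$ give all six pairs of labels whose indices differ by $2$.
For even $i$, the pair $E_i,P_i$ gives $s_{i+3},s_i$, and the pair $E_i,P_{i-1}$ repeats $s_{i+3},s_{i+1}$.
This proves (A).
Property (B) is the list of neighbors of $E_{i-1}$.

\parbf{Step 2: Gluing.}
Take $\Omega$ and $s_j$ from Lemma~\ref{lem:flags}.
Form a space $N$ from $\Omega\times D$ by identifying $(\omega,x)$ with $(s_j\omega,x)$ whenever $x$ lies in the face $s_j$.

Suppose that a point of $D$ lies in exactly $m$ of the faces $s_j$.
The corresponding involutions commute by (A) and (b), and they generate a free action of $\ZZ_2^m$ by (a).
So $2^m$ copies of $D$ fit around this point like coordinate orthants.
Hence $N$ is a compact connected $3$-manifold, and its boundary is tiled by the copies of the faces $t_i$.

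The manifold $N$ deformation retracts to the complex dual to its interior cells.
The $1$-skeleton of this complex is $\Lambda$, and its $2$-cells are attached along the loops around the interior edges of $N$.
By (A),
\begin{equation}\label{eq:N}
\pi_1N=\pi_1\Lambda\,\big/\,\langle\!\langle\,(i,j)\text{-cycles with }j\ne i\pm1\,\rangle\!\rangle.
\end{equation}

Let us describe the component $T$ of $\partial N$ that contains the face $t_i$ of $\{\omega\}\times D$.
By (B), its tiles are indexed by the orbit of $\omega$ under the group generated by
\[H=\langle s_i,s_{i+1}\rangle\qquad\text{and}\qquad H'=\langle s_{i+3},s_{i+4}\rangle.\]
The groups $H$ and $H'$ commute by (b), and they change disjoint sets of entries by (a).
Therefore $(h\omega,h'\omega)\mapsto hh'\omega$ is a well-defined bijection from $H\omega\times H'\omega$ to this orbit; $H$ acts on the first factor and $H'$ on the second.
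The factors are the vertex sets of the $(i,i+1)$-cycle $C$ and the $(i+3,i+4)$-cycle $C'$ through $\omega$.
By (B) again, one pair of opposite sides of each tile is glued by the generators of $H$, and the other pair by those of $H'$.
Thus
\[T=C\times C'\]
is a torus, with one tile centered at each pair of vertices.

Pushing the centers of the tiles to the centers of their dodecahedra moves the rows of $T$ to $(i,i+1)$-cycles of $\Lambda$, and the columns to $(i+3,i+4)$-cycles.
For $i=0,2,4$ these are all six pairs of consecutive colors.
Since $\omega$ was arbitrary, every cycle of two consecutive colors comes from a row or a column of some boundary torus.
A row and a column generate $\pi_1T$, so \eqref{eq:N} and (c) give
\begin{equation}\label{eq:G}
\pi_1N\,\big/\,\langle\!\langle\,\pi_1T: T\text{ is a component of }\partial N\,\rangle\!\rangle\;\cong\; G.
\end{equation}

\parbf{Step 3: Folding.}
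We now make each symbol $t_i$ an involution of $\Omega$.
In each orbit of $\langle s_i,s_{i+1},s_{i+3},s_{i+4}\rangle$ choose a base point $\omega$, and write the orbit as a product as above.
Let $t_i$ act on the first factor by the flip of $C$ that exchanges $\omega$ and $s_i\omega$, and on the second by the flip of $C'$ that exchanges $\omega$ and $s_{i+3}\omega$.
Then $t_i$ has no fixed points in $\Omega$ and commutes with $s_i$, $s_{i+1}$, $s_{i+3}$, $s_{i+4}$.
At each base point,
\begin{equation}\label{eq:base}
t_i\omega=s_is_{i+3}\omega.
\end{equation}

Assign to each of the twelve generators of $\Gamma_{12}$ the label of its face.
By (A), (B) and (b), adjacent faces get commuting involutions, so $\Gamma_{12}$ acts on $\Omega$.
Let $\Gamma'$ be the stabilizer of one of the base points chosen for $t_0$.

By \eqref{eq:glue}, the space $\HH^3/\Gamma'$ is obtained from $N$ by dividing each boundary torus $T=C\times C'$ by the product of two flips.
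In suitable angular coordinates this involution is $(x,y)\mapsto(-x,-y)$, and the quotient of $T$ is a $2$-sphere.
Using a collar of $\partial N$, we can therefore view $\HH^3/\Gamma'$ as $N$ with the mapping cylinder of $T\to\Sph^2$ attached along each $T$.
These cylinders are simply connected.
Van Kampen's theorem and \eqref{eq:G} give
\[\pi_1(\HH^3/\Gamma')\cong G.\]

It remains to check the stabilizers.
Every reflection in $\Gamma_{12}$ is conjugate to a generator, and no generator fixes a point of $\Omega$.
So $\Gamma'$ contains no reflections.
The stabilizer in $\Gamma'$ of a point of $\HH^3$ acts on the tangent space, in a suitable basis, by diagonal matrices with entries $\pm1$.
If it does not contain $-\mathrm{id}$, it consists of rotations, and is trivial, $\ZZ_2$ or $\ZZ_2\oplus\ZZ_2$.
If it contains $-\mathrm{id}$, it equals $\{\pm\mathrm{id}\}$, since the product of $-\mathrm{id}$ and a half-turn is a reflection.
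\qed

\medskip

The faces $E_5$, $P_0$, $E_0$ share a vertex and have labels $t_0$, $s_0$, $s_3$.
The product $\zeta$ of the reflections in them is the central symmetry in this vertex, and \eqref{eq:base} shows that $\zeta\in\Gamma'$.

\subsection*{The 4-orbifold}

We deduce Theorem~\ref{thm:4}, keeping $\Gamma'$ and $\zeta$ as above.

View the dodecahedron $D$ as a facet of the $120$-cell, and let $v$ be the reflection in it.
Call the twelve facets adjacent to $D$ \emph{near} and the remaining $107$ \emph{far}; the same words apply to the generators of $\Gamma_{120}$.
The near generators commute with $v$ and generate a copy of $\Gamma_{12}$.
We use two facts about the far ones.

First, any two far facets are joined by a chain of adjacent far facets.
To see this, regard the facets as vertices of the dual Euclidean $600$-cell, with $D$ on top.
The near vertices are the next highest.
As in any convex polytope, each vertex that is not lowest has a lower neighbor.
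So each far vertex is joined to the bottom vertex by a descending path, which contains only far vertices.

Second, the three near generators at any vertex of $D$ all commute with one far generator.
Indeed, their facets share an edge that leaves $D$, and the other end of this edge lies in a fourth facet.
That facet is far, because the edge is a common perpendicular to it and to $D$.
In particular, $\zeta$ commutes with a far generator, which we denote by $u$.

Let $\rho\colon\Gamma_{120}\to\Gamma_{12}$ be the retraction that kills $v$ and all far generators, and put
\[\Gamma''=\{\,\gamma\in\rho^{-1}(\Gamma'):\gamma\text{ preserves orientation}\,\}.\]
This subgroup has finite index.
The homomorphism $\rho\colon\Gamma''\to\Gamma'$ has a homomorphic section, which sends $\gamma$ to whichever of $\gamma$ and $\gamma v$ preserves orientation.
So it is onto, and it maps $\langle\Tor\Gamma''\rangle$ onto $\langle\Tor\Gamma'\rangle$.
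By \eqref{eq:arm}, it suffices to show that its kernel $L$ lies in $\langle\Tor\Gamma''\rangle$.

Note that $L$ is normal in $\Gamma_{120}$.
Let $R$ be the normal closure in $\Gamma_{120}$ of all products of two adjacent far generators.
These products are involutions in $L$, so $R\le L\cap\langle\Tor\Gamma''\rangle$.
Modulo $R$, all far generators equal $u$ by the first fact, and then $u$ commutes with $\Gamma_{12}$ by the second.
Hence every element of $\Gamma_{120}$ is congruent modulo $R$ to a product $\gamma w$, where $\gamma\in\Gamma_{12}$ and $w$ is a word in $u$ and $v$.
For an element of $L$ we have $\gamma=1$, and $w$ has even length, so $w$ is a power of $uv$.
Finally,
\[uv=(\zeta u)(\zeta v),\]
and both $\zeta u$ and $\zeta v$ are involutions in $\Gamma''$.
Thus $L\le\langle\Tor\Gamma''\rangle$ and $\pi_1(\HH^4/\Gamma'')\cong G$.
\qed

\section{Comments}

\parbf{The index.}
If the triangulation of $M$ has $n$ simplices of dimension $4$, then $|\Omega|=2\cdot5!\cdot n$.
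So $[\Gamma_{12}:\Gamma']=240n$ and $[\Gamma_{120}:\Gamma'']=480n$.

\parbf{The singularities.}
The stabilizer $\ZZ_2\oplus\ZZ_2$ allowed in Theorem~\ref{thm:3} does not occur in our examples.
Indeed, $s_is_j$ has no fixed points in $\Omega$ for $i\ne j$, by (a).
Neither has $t_is_j$ when the faces $t_i$ and $s_j$ are adjacent, since it acts by a flip on one of the factors $C$, $C'$.
So among the edges of the tiling, only those over the three dashed edges of $D$ have nontrivial stabilizers in $\Gamma'$, and the dashed edges are pairwise disjoint.

\parbf{The geometry of the labeling.}
Shrinking the faces $t_i$ to points turns the nine-faced ball into a triangular bipyramid.
This bipyramid has a right-angled realization in $\HH^3$ with the three equatorial vertices at infinity \cite{PV}.
Hence the interior of $N$ is a hyperbolic manifold of finite volume, and by \eqref{eq:G}, adding one point to each cusp gives a space with fundamental group $G$.
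Manifolds with this property were first found by Aitchison \cite{Ait}; the ones obtained here all cover a single orbifold.

\begin{thebibliography}{99}

\bibitem{Ait} Aitchison, I. R.
All finitely presentable groups from link complements and Kleinian groups.
arXiv:1008.1311.

\bibitem{Arm} Armstrong, M. A.
The fundamental group of the orbit space of a discontinuous group.
\emph{Proc. Cambridge Philos. Soc.} 64 (1968), 299--301.

\bibitem{BH} Bridson, M.; Haefliger, A.
\emph{Metric spaces of non-positive curvature.} Springer, 1999.

\bibitem{Dav} Davis, M.
\emph{The geometry and topology of Coxeter groups.} Princeton University Press, 2008.

\bibitem{Fei} Feighn, M.
Branched covers according to J. W. Alexander.
\emph{Collect. Math.} 37 (1986), 55--60.

\bibitem{FGG} Ferri, M.; Gagliardi, C.; Grasselli, L.
A graph-theoretical representation of PL-manifolds: a survey on crystallizations.
\emph{Aequationes Math.} 31 (1986), 121--141.

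\bibitem{Gai} Gaifullin, A.
Universal realisators for homology classes.
\emph{Geom. Topol.} 17 (2013), 1745--1772.

\bibitem{Kap} Kapovich, M.
Dirichlet fundamental domains and topology of projective varieties.
\emph{Invent. Math.} 194 (2013), 631--672.

\bibitem{KM} Kolpakov, A.; Martelli, B.
Hyperbolic four-manifolds with one cusp.
\emph{Geom. Funct. Anal.} 23 (2013), 1903--1933.

\bibitem{Mar} Martelli, B.
Five tori in $S^4$.
arXiv:2401.03460.

\bibitem{PP} Panov, D.; Petrunin, A.
Telescopic actions.
\emph{Geom. Funct. Anal.} 22 (2012), 1814--1831.

\bibitem{PP2} Panov, D.; Petrunin, A.
The telescopic construction; a microsurvey.
arXiv:1402.4503.

\bibitem{PV} Potyagailo, L.; Vinberg, E.
On right-angled reflection groups in hyperbolic spaces.
\emph{Comment. Math. Helv.} 80 (2005), 63--73.

\bibitem{T} Taubes, C.
The existence of anti-self-dual conformal structures.
\emph{J. Differential Geom.} 36 (1992), 163--253.

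\end{thebibliography}

\end{document}
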